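\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{df*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{examples}{Examples}

\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HFhat}{\smash{\widehat{\mathrm{HF}}}}
\newcommand{\HFLhat}{\smash{\widehat{\mathrm{HFL}}}}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ind}{ind}

\title{An isolated generator detects non-split links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Wang's theorems that homological actions detect split links in link Floer homology and detect spheres in sutured Floer homology. The proof needs neither the surface decomposition theorem nor the nonvanishing theorems that come from symplectic fillings.
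\end{abstract}

\section{Introduction}

Behind most detection results in Heegaard Floer homology is a theorem saying that some Floer group is nonzero. The most direct way to prove such a theorem is to draw a Heegaard diagram with a generator that no holomorphic disc can enter or leave. We show that every taut balanced sutured manifold has such a diagram, and we use it to reprove two theorems of Wang \cite{Wang}.

For a two-component link $L \subset S^3$, an arc joining the components acts on the link Floer homology $\HFLhat(L)$, taken over the field $\F_2$, by a map $X$ of square zero.

\begin{thm}[{\cite[Theorem 1.1]{Wang}}]\label{thm:link}
A two-component link $L \subset S^3$ is split exactly when $\HFLhat(L)$ is free over $\F_2[X]/X^2$.
\end{thm}

This map is an instance of Ni's action $X_\zeta$ of a class $\zeta \in H_1(M,\partial M)$ on the sutured Floer homology of a balanced sutured manifold \cite{Ni14}. The general theorem is the following.

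\begin{thm}[{\cite[Theorem 1.4]{Wang}}]\label{thm:main}
Suppose that $(M,\gamma)$ is a balanced sutured manifold with $\SFH(M,\gamma) \neq 0$, and that $\zeta \in H_1(M,\partial M)$. The action $X_\zeta$ makes $\SFH(M,\gamma)$ free over $\F_2[X]/X^2$ exactly when some embedded $2$-sphere in $M$ has odd intersection number with $\zeta$.
\end{thm}

\begin{rem}
Wang's proof rests on two substantial results. For taut manifolds it uses Juh\'asz's surface decomposition theorem \cite{Juh08}, as refined by Ni \cite{Ni14}. For closed summands it uses a chain of results of Lipshitz-Sarkar \cite{LS}, Alishahi-Lipshitz \cite{AL19}, and Ni \cite{Ni13}, which leads back through \cite{OS04c} to taut foliations, their contact approximations, and symplectic $4$-manifolds.

We replace the first by a count of multiplicities in one diagram (Lemma~\ref{lem:glue}). We replace the second by the surgery triangle and the identity $\partial^2 = 0$ (Lemma~\ref{lem:fillings}), which reduce the closed case to the taut case. The reduction to strongly balanced manifolds also disappears. What we quote are the basic properties of the Floer groups, prime decomposition, and Theorems~\ref{thm:sutured}--\ref{thm:triangle}. The only nonvanishing statement among these is the Euler characteristic formula for rational homology spheres.
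\end{rem}

Several ingredients have precedents. Honda-Kazez-Mati\'c \cite[Section 6]{HKM} and Zarev \cite{Zar} reproved the decomposition theorem by relating diagrams for a manifold and its decomposition, and our diagram is of the same general type. The added point is to choose its arcs using a branched cover of the disc, after which positivity of domains suffices. Twisted nonvanishing was already known for taut sutured manifolds \cite[Section 4]{AL24} and for closed irreducible manifolds \cite{Ni13,AL19}. In gauge theory, Kronheimer-Mrowka \cite{KM} derived nonvanishing for closed manifolds from hierarchies by excision. Surgery along a curve in a surface is used as in \cite{AP,Ni13}. The closest relative of Lemma~\ref{lem:fillings} is Ni's study of knots in manifolds whose twisted Floer homology vanishes \cite{Ni13}. The two-step filtration in its proof is familiar from large surgeries \cite{Hed,HL}, and the use of $\partial^2=0$ is in the spirit of Baldwin and Vela-Vick \cite{BVV}.

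\section{Preliminaries}

Our conventions for sutured manifolds and their Floer homology are those of \cite{Juh06,Juh08}, with coefficients in $\F_2$. In particular, a balanced sutured manifold may be disconnected, and the equality $\chi(R_+) = \chi(R_-)$ is required only of the whole manifold.

\begin{examples}
For a closed connected oriented $3$-manifold $Y$, the complement $Y(1)$ of a ball, with one suture, satisfies $\SFH(Y(1)) = \HFhat(Y)$. The exterior $S^3(L)$ of a link, with two meridional sutures on each boundary torus, satisfies $\SFH(S^3(L)) = \HFLhat(L)$ \cite[Propositions 9.1 and 9.2]{Juh06}. If $\partial E$ is a torus and $r$ is a slope on it, we write $E(r)$ for the Dehn filling and $\gamma_r$ for a pair of sutures of slope $r$.
\end{examples}

\begin{df*}
We call $(M,\gamma)$ \textit{taut} when $M$ is irreducible and $R(\gamma)$ is incompressible and of least Thurston norm in its class in $H_2(M,\gamma)$. A decomposing surface is \textit{nice} when it has no closed components and, in each component of $R(\gamma)$, its closed boundary curves are parallel, coherently oriented, and boundary-coherent \cite[Definition 1.2]{Juh08}.
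\end{df*}

\begin{thm}\label{thm:sutured}
Let $(M,\gamma)$ be a balanced sutured manifold.
\begin{enumerate}
\item[(a)] If it is taut, then a sequence of decompositions along nice surfaces, through balanced sutured manifolds, turns it into a product {\rm\cite[Theorem 4.2]{Gab83}, \cite[Theorem 8.2]{Juh08}}.
\item[(b)] A nice surface can be isotoped, without changing the result of the decomposition, so that each of its boundary circles meets both $R_+(\gamma)$ and $R_-(\gamma)$ {\rm\cite[Lemma 4.5]{Juh08}}.
\item[(c)] If $M$ is irreducible and $(M,\gamma)$ is not taut, then $\SFH(M,\gamma) = 0$ {\rm\cite[Proposition 9.18]{Juh06}}.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Proposition 5.1 and Theorem 7.1]{OS04b}}]\label{thm:closed}
Let $Y$ be closed, connected, and oriented. If $b_1(Y) = 0$, then $\HFhat(Y)$ has Euler characteristic $|H_1(Y)|$. If $Z \subset Y$ is a closed connected oriented surface of positive genus and $|\langle c_1(\s),[Z]\rangle| > 2g(Z) - 2$, then $\HFhat(Y,\s) = 0$.
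\end{thm}

Fix a balanced diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ for $(M,\gamma)$. A \textit{domain} from a generator $\bx$ to a generator $\by$ is an integer combination $D$ of regions, vanishing along $\partial\Sigma$, whose boundary consists of a chain $\partial_\alpha D$ from $\bx$ to $\by$ in the $\alpha$-curves and a chain from $\by$ to $\bx$ in the $\beta$-curves. The domain of a nonconstant holomorphic disc is nonzero and nonnegative. The diagram is \textit{admissible} when zero is its only nonnegative periodic domain. Periodic domains $P$ correspond to classes $[P] \in H_2(M)$, and
\begin{equation}\label{eq:chern}
\langle c_1(\s(\bx)),[P]\rangle = e(P) + 2n_{\bx}(P),
\end{equation}
where $e$ is the Euler measure and $n_{\bx}$ is the sum of the average multiplicities at the points of $\bx$ \cite[Proposition 7.5]{OS04b}, \cite[Section 5]{Juh06}.

\begin{df*}[Homological actions and twisted coefficients]
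Suppose that the diagram is admissible. Represent $\zeta \in H_1(M,\partial M)$ by a relative $1$-cycle $\omega$ on $\Sigma$ in general position, and put $a(\phi) = \omega\cdot\partial_\alpha D(\phi)$ for each Whitney disc $\phi$. Over the field $\Lambda = \F_2(t)$, the formula
\[
\partial_\omega \bx = \sum_{\by} \sum_{\substack{\phi \in \pi_2(\bx,\by)\\ \ind(\phi) = 1}} \#\widehat{\mathcal M}(\phi)\, t^{a(\phi)}\, \by
\]
defines a differential. Its homology is the \textit{twisted} group $\SFH(M,\gamma;\zeta)$, written $\HFhat(Y;\zeta)$ in the case of $Y(1)$. It depends only on $(M,\gamma)$ and $\zeta$; see \cite[Section 8]{OS04b}, \cite[Section 2]{Ni13}, and \cite[Section 2]{GH}.

Putting $t = 1$ gives the usual differential $\partial$. Replacing $t^{a(\phi)}$ by $a(\phi)$ mod $2$ gives a chain map $X$, and the \textit{homological action} $X_\zeta$ is the map that $X$ induces on $\SFH(M,\gamma)$. It is independent of choices, additive in $\zeta$, and of square zero \cite{Ni14}. Thus it depends only on $\zeta$ mod $2$, and $\SFH(M,\gamma)$ is free over $\F_2[X]/X^2$ exactly when its dimension is $2\rk X_\zeta$.
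\end{df*}

\begin{thm}[Surgery triangle]\label{thm:triangle}
Let $J$ be a knot in a balanced sutured manifold, and let $\zeta$ and $h$ be first and second homology classes of its complement. Three surgeries on $J$ whose slopes are pairwise at distance one have $\zeta$-twisted Floer groups that form an exact triangle, in one of the two cyclic orders. Its maps preserve the value of $\langle c_1(\s),h\rangle$.
\end{thm}

This is the triangle of \cite[Section 4]{OS05}, which is carried over to sutured manifolds in \cite[Section 4]{GW} and to twisted coefficients in \cite[Theorem 3.1]{AP}. To do both at once, weight each polygon in the sutured proof by $t^{\omega\cdot\partial_\alpha D}$. The weights multiply under juxtaposition, and they equal $1$ in the model computations, whose polygons have no $\alpha$-side. The last assertion holds because the maps are sums over $\mathrm{Spin}^c$ structures on cobordisms in which the two copies of $h$ are homologous.

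\medskip

We need two easy lemmas. The first compares the action with the twisted group.

\begin{lem}\label{lem:rank}
In each $\mathrm{Spin}^c$ structure,
\[
\dim_\Lambda \SFH(M,\gamma;\zeta) \le \dim_{\F_2}\SFH(M,\gamma) - 2\rk X_\zeta.
\]
In particular, if $\SFH(M,\gamma;\zeta) \neq 0$, then $\SFH(M,\gamma)$ is not free.
\end{lem}
\begin{proof}
With $t = 1+\varepsilon$ we have $\partial_\omega = \partial + \varepsilon X + O(\varepsilon^2)$. Choose chains $u_i$ such that the $\partial u_i$ form a basis of the image of $\partial$, and cycles $v_j$ such that the $Xv_j$ represent a basis of the image of $X_\zeta$. The vectors $\partial_\omega u_i$ and $\varepsilon^{-1}\partial_\omega v_j$ are independent, because they are so at $\varepsilon = 0$. Hence $\rk\partial_\omega \ge \rk\partial + \rk X_\zeta$, which is the claim.
\end{proof}

The second is the usual computation for a sphere (compare \cite[Proposition 9.15]{Juh06}), arranged to cover separating and non-separating spheres together.

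\begin{lem}\label{lem:sphere}
Let $S \subset M$ be an embedded sphere with $[S] \neq 0$ in $H_2(M)$. Let $M_0$ be the result of cutting along $S$ and capping off with two balls. Then $(M_0,\gamma)$ is balanced and $b_2(M_0) = b_2(M) - 1$.
\begin{enumerate}
\item[(a)] If $S\cdot\zeta \neq 0$, then $\SFH(M,\gamma;\zeta) = 0$.
\item[(b)] If $S\cdot\zeta$ is odd, then $\SFH(M,\gamma)$ is free.
\item[(c)] If $\zeta$ is even on all spheres in $M$, then $\SFH(M,\gamma) \cong \SFH(M_0,\gamma)^{\oplus 2}$ as modules, where $X$ acts on the right by a class $\zeta_0$ that is even on all spheres in $M_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $[S] \ne 0$, no component of $M_0$ is closed, so $(M_0,\gamma)$ is balanced. Take an admissible diagram for it, with surface $\Sigma_0$, and center the two balls at points of $\Sigma_0$ close to $\partial\Sigma_0$. To get a diagram for $M$, join these points by a tube and add two meridians $\alpha_0,\beta_0$ of the tube that cross at two points $p,q$. The sphere $S$ meets the new surface in a meridian of the tube. Every domain is the sum of a domain in $\Sigma_0$ and, disjoint from it, a combination of two bigons from $p$ to $q$. So the diagram is admissible, and $b_2$ has gone up by one.

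Cut $\omega$ at the feet of the tube and run the loose ends to $\partial\Sigma_0$. This gives a relative cycle $\omega_0$, with class $\zeta_0$. The twisted complex of $M$ is the tensor product of that of $M_0$ with the complex
\[
p \longmapsto (t^a + t^b)\,q, \qquad a - b = \pm\,\omega\cdot\alpha_0 = \pm\, S\cdot\zeta.
\]
This proves (a). It also shows that $\SFH(M,\gamma) = \SFH(M_0,\gamma)\otimes\langle p,q\rangle$, with
\[
X_\zeta(u\otimes p) = X_{\zeta_0}u\otimes p + (S\cdot\zeta)\,u\otimes q, \qquad X_\zeta(u\otimes q) = X_{\zeta_0}u\otimes q.
\]
If $S\cdot\zeta$ is odd, then $X_\zeta$ is injective on the half-dimensional subspace $\SFH(M_0,\gamma)\otimes p$, giving (b). If it is even, we get the splitting in (c). Finally, a sphere in $M_0$ can be pushed off a collar of $\partial M_0$ containing the balls and the added arcs. It then lies in $M$ and meets $\omega$ just as it meets $\omega_0$.
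\end{proof}

\section{Main results}

\begin{df*}
A generator $\bx$ of a balanced diagram is \textit{isolated} if every nonnegative domain that starts or ends at $\bx$ is zero.
\end{df*}

A diagram with an isolated generator $\bx$ is admissible, since periodic domains run from $\bx$ to $\bx$. For every $\omega$, we have $\partial_\omega\bx = 0$, and $\bx$ occurs in no $\partial_\omega\by$. So $\bx$ is nonzero in every twisted group. The next lemma is the heart of the paper.

\begin{lem}\label{lem:glue}
Let $(M,\gamma) \overset{S}{\rightsquigarrow} (M',\gamma')$ be a decomposition of balanced sutured manifolds along a nice surface. If $(M',\gamma')$ has a diagram with an isolated generator $\bx'$, then $(M,\gamma)$ has a diagram with an isolated generator $\bx$. Moreover, $c_1(\s(\bx))$ and $c_1(\s(\bx'))$ agree on $H_2(M')$.
\end{lem}
\begin{proof}
Regard the sutures as curves. By Theorem~\ref{thm:sutured}(b), we may assume that every circle of $\partial S$ crosses them. We may even assume that it does so at least four times. Indeed, a small zigzag of $\partial S$ turns one crossing into three. If we turn the zigzag so that its bump of $R_\pm(\gamma)$ adjoins the copy of $S$ in $R_\pm(\gamma')$, then $(M',\gamma')$ is unchanged. Write $\partial_\pm S = \partial S\cap R_\pm(\gamma)$.

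\smallskip
\textit{The arcs.} There is an orientation-preserving simple branched cover $\pi\colon S \to D^2$ for which $\partial_+S$ and $\partial_-S$ are the preimages of the upper and lower semicircles. To construct it, consider a component of $S$ of genus $g$ whose $b$ boundary circles cross the sutures $2k_1,\ldots,2k_b$ times, and let $k = \sum k_j \ge 2$. Write a permutation of cycle type $(k_1,\ldots,k_b)$ as a product of $k-b$ transpositions. Append $b-1+g$ pairs of equal transpositions, chosen so that the whole list acts transitively. The $k$-fold cover with this monodromy is connected, has boundary circles of degrees $k_1,\ldots,k_b$, and has Euler characteristic $2-2g-b$, as required.

Let $c_1,\ldots,c_n \in S$ be the ramification points, and arrange that their images lie on distinct vertical chords of $D^2$. The part of the chord above $\pi(c_i)$ has two lifts starting at $c_i$. They form an arc $a_i$ with ends on $\partial_+S$. The part below similarly gives an arc $b_i$ with ends on $\partial_-S$. The arcs $a_i$ and $b_i$ cross at $c_i$, and there are no other intersections among these $2n$ arcs. Slitting $D^2$ along the $\pi(a_i)$ leaves a disc over which $\pi$ is trivial. Hence the $a_i$ cut $S$ into discs, each containing exactly one arc of $\partial_-S$. The same holds for the $b_i$ and $\partial_+S$.

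\smallskip
\textit{The diagram.} The given diagram splits $M'$ along a surface $\Sigma'$, bounded by the sutures, into pieces $U'_\alpha$ and $U'_\beta$. These are collars of $R_-(\gamma')$ and $R_+(\gamma')$ with $1$-handles attached. Write $M = M'\cup (S\times[-1,1])$, with $S\times\{1\} \subset R_-(\gamma')$ and $S\times\{-1\}\subset R_+(\gamma')$. The arcs $\partial_+S\times\{1\}$ and $\partial_-S\times\{-1\}$ lie in $\partial\Sigma'$, so we can form the surface
\[
\Sigma = \Sigma' \cup (\partial_+S\times[0,1]) \cup (S\times\{0\}) \cup (\partial_-S\times[-1,0]).
\]
Its boundary is the union of the sutures of $M$. Push its interior into the interior of $M$, and identify $S$ with $S\times\{0\}$. Up to this push, the two sides of $\Sigma$ are $U_\alpha = U'_\alpha\cup (S\times[0,1])$ and $U_\beta = U'_\beta\cup (S\times[-1,0])$.

We may assume that $a_i\times\{1\}$ misses the feet of the $1$-handles of $U'_\alpha$. Then $a_i\times[0,1]$ extends through the collar of $R_-(\gamma')$ to a disc in $U_\alpha$. Its boundary is a curve $\alpha_i \subset \Sigma$ that meets $S$ in $a_i$ and misses the old $\alpha$-curves. Since $S$ cut along the $a_i$ is a collar of $\partial_-S$, cutting $U_\alpha$ along the new discs and the old ones leaves a collar of $R_-(\gamma)$. Construct curves $\beta_i$ from the $b_i$ in the same way. The old and new curves together form a balanced diagram for $(M,\gamma)$. Set $\bx = \bx'\cup\{c_1,\ldots,c_n\}$.

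\smallskip
\textit{The count.} Let $D \ge 0$ be a domain from $\bx$ to a generator $\by$, or from $\by$ to $\bx$. For generic $u\in(-1,1)$, the vertical chord at $u$ lifts to arcs in $S$ that miss all the curves. Let $m(u)$ be the sum of the multiplicities of $D$ on these arcs. Since $\pi^{-1}(\pm1) \subset \partial\Sigma$, we have $m(u) = 0$ near $u = \pm1$.

Near $c_i$ the map $\pi$ is modeled on $z\mapsto z^2$, so two opposite quadrants lie to the left of the chord through $\pi(c_i)$ and the other two lie to its right. The jump of $m$ at this chord is therefore the alternating sum of the four multiplicities of $D$ at $c_i$. As $c_i \in \bx$, the jump is $0$ if $c_i\in\by$ and $\pm1$ otherwise. The sign does not depend on $i$, because the oriented local picture is the same at every $c_i$. So $m$ is monotone, and hence identically zero.

It follows that $\by = \by'\cup\{c_1,\ldots,c_n\}$ for an old generator $\by'$, and, since $D\ge0$, that $D$ vanishes on $S$. The part of $\partial D$ on a new curve is then a cycle that vanishes in $S$, so it is zero. Thus $D$ is a nonnegative domain of the old diagram between $\bx'$ and $\by'$, and $D = 0$.

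The last assertion follows from \eqref{eq:chern}, on extending periodic domains from $\Sigma'$ to $\Sigma$ by zero.
\end{proof}

\begin{lem}\label{lem:taut}
A taut balanced sutured manifold $(M,\gamma)$ has a diagram with an isolated generator. Hence $\SFH(M,\gamma;\zeta)\neq0$ for every $\zeta$.
\end{lem}
\begin{proof}
A product has a diagram with one generator in which every region meets the boundary. This generator is isolated. Apply Lemma~\ref{lem:glue} to each step of a hierarchy from Theorem~\ref{thm:sutured}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
A splitting sphere has intersection number $\pm1$ with an arc joining the components, so $\HFLhat(L)$ is free for split $L$ by Lemma~\ref{lem:sphere}(b). For any other $L$, the exterior is irreducible and $R(\gamma)$ consists of incompressible annuli. So Lemma~\ref{lem:taut} applies to $S^3(L)$, and Lemma~\ref{lem:rank} shows that $\HFLhat(L)$ is not free.
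\end{proof}

For Theorem~\ref{thm:main} we must also treat closed summands. We will drill out a knot, apply Lemma~\ref{lem:glue} to its exterior, and return to the closed manifold by the following lemma.

\begin{lem}\label{lem:fillings}
Let $E$ be a compact connected oriented $3$-manifold whose boundary is a torus. Fix $\zeta\in H_1(E)$, $h\in H_2(E)$, and an integer $k$. For a slope $r$, let $H(r)$ and $K(r)$ be the summands of $\HFhat(E(r);\zeta)$ and $\SFH(E,\gamma_r;\zeta)$ on which $\langle c_1(\s),h\rangle = k$. If $H$ vanishes at two slopes at distance one, then $K$ vanishes at every slope.
\end{lem}
\begin{proof}
Let $a,b,c$ be slopes pairwise at distance one. Theorem~\ref{thm:triangle} gives an exact triangle on $H(a),H(b),H(c)$. It also gives one on $K(a),K(b),H(c)$. For the latter, push a curve of slope $c$ into $(E,\gamma_a)$, framed by a boundary-parallel torus. One of the $\pm1$-surgeries on it is $(E,\gamma_b)$. The $0$-surgery is the connected sum of $E(c)$ with a product sutured solid torus, which has the same Floer complex as $E(c)$.

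Moving from triangle to triangle in the Farey tessellation, we see that every $H(r)$ vanishes, and then that all the $K(r)$ are isomorphic. It remains to find one $r$ with $K(r) = 0$.

Take a Heegaard diagram $(\Sigma,\alpha_1,\ldots,\alpha_d,\beta_1,\ldots,\beta_{d-1})$ for $E$, with $\Sigma$ closed. Some class in $H^1(E;\R)$ is nonzero on $\partial E$. Represent its restriction to $\Sigma$ by a closed $1$-form $\theta$. Choose curves $m,l \subset \Sigma$ that miss the $\beta_i$ and cross once, with $\int_m\theta \neq 0$. Scale $\theta$ so that $\int_m\theta = 1$, and arrange that it is a constant multiple of the angular form on a thin annulus around $m$. Away from this annulus, place basepoints $z,w$ next to each other on opposite sides of $l$. After winding the $\alpha$-curves \cite[Section 5]{OS04a}, we may assume that the diagram with last $\beta$-curve $l$ and basepoint $z$ is admissible.

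Let $N$ be the total integral of $|\theta|$ over $l$, the $\alpha_i$, and the $\beta_i$. Let $\beta_d$ be the oriented curve obtained from $l$ by $n > 3N$ Dehn twists in the annulus, in the direction in which $\theta$ is positive. Let $r$ be its slope. We now have a doubly pointed diagram for the core of the filling $E(r)$. Allowing domains to cover the basepoints, we claim that every domain $D$ between generators satisfies
\begin{equation}\label{eq:twostep}
|n_z(D) - n_w(D)| \le 1.
\end{equation}
We have $\int_{\partial D}\theta = 0$, and $\theta$ is exact on each attaching curve other than $\beta_d$, since those curves bound discs in $E$. So the part $\delta$ of $\partial D$ on $\beta_d$ has $|\int_\delta\theta| \le N$. We can regard $\delta$ as a path running in one direction around $\beta_d$, and it passes between the basepoints $|n_z(D) - n_w(D)|$ times. If it did so twice, it would contain a full circuit, giving $|\int_\delta\theta| \ge n - 2N > N$. This proves \eqref{eq:twostep}.

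Since $\int_{\beta_d}\theta\neq0$, no periodic domain has $\beta_d$ in its boundary. So the diagram is admissible for either basepoint, and $n_z - n_w$ depends only on the two ends of a domain. Also, by \eqref{eq:chern}, the number $\langle c_1(\s(\bx)),h\rangle$ is the same whether we use $z$, $w$, or both. Consider the generators for which it equals $k$. By \eqref{eq:twostep}, we can label them by $0$ and $1$ so that $n_z(D) - n_w(D)$ is always the initial label minus the final label. Let $C_0$ and $C_1$ be the $\Lambda$-spans of the two kinds of generators.

Let $\partial_{ij}$ be the twisted count of index one discs with $n_z = i$ and $n_w = j$. Then $K(r)$ is the homology of $(C_0\oplus C_1,\partial_{00})$. Forgetting $z$ gives the mapping cone of $\partial_{10}\colon C_1\to C_0$, and forgetting $w$ gives the mapping cone of $\partial_{01}\colon C_0\to C_1$. Both cones compute $H(r) = 0$, so both maps are quasi-isomorphisms. On the other hand, the differential of the full twisted knot complex squares to zero, and the terms with $n_z = n_w = 1$ say that
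\[
\partial_{01}\partial_{10} = \partial_{00}\partial_{11} + \partial_{11}\partial_{00} \quad\text{on } C_1.
\]
So a quasi-isomorphism of $C_1$ is null-homotopic. Therefore $C_1$ and $C_0$ are acyclic, and $K(r) = 0$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $Y$ be a closed connected oriented irreducible $3$-manifold. Every class in $H_1(Y)$ is congruent mod $2$ to a class $\zeta$ with $\HFhat(Y;\zeta)\neq0$.
\end{lem}
\begin{proof}
Twisting does not change the Euler characteristic, so Theorem~\ref{thm:closed} settles the case $b_1(Y) = 0$. Otherwise, let $F \subset Y$ have the least genus $g$ among closed connected oriented non-separating surfaces. Then $g\ge1$ and $F$ is incompressible. Choose $\zeta$ in the given class mod $2$ with $F\cdot\zeta\neq0$.

Let $c$ be a non-separating curve on $F$. Let $E$ be its exterior in $Y$, with meridian $\mu$, and lift $\zeta$ to $H_1(E)$. Let $\lambda$ be the boundary slope of $P = F\cap E$. We apply Lemma~\ref{lem:fillings} with $h$ the class of a parallel copy of $F$ and $k = 2-2g$. We will show that $H(\lambda) = 0$ and $K(\lambda)\neq0$. It then follows that the summand $H(\mu)$ of $\HFhat(Y;\zeta)$ is nonzero.

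In $E(\lambda)$, the surface $P$ caps off to a surface of genus $g-1$ in the class $h$. So $H(\lambda) = 0$, by Lemma~\ref{lem:sphere}(a) if $g = 1$, and by Theorem~\ref{thm:closed} and Lemma~\ref{lem:rank} if $g\ge2$.

Now take the oriented curves $\partial P$ as the sutures $\gamma_\lambda$. Then $P$ is nice. Decomposing along it gives a balanced sutured manifold $(M',\gamma')$, where $M'$ is $Y$ cut along $F$. Each of the two boundary components $F_\pm$ consists of a copy of $P$ in $R_\pm(\gamma')$ and an annulus $A_\pm$, which contains two sutures and an annular component of $R_\mp(\gamma')$.

We check that $(M',\gamma')$ is taut. It is irreducible because no ball in $Y$ contains $F$, and $R(\gamma')$ is incompressible because $F$ is. Let $R$ be a surface homologous to $R(\gamma')$ in $H_2(M',\gamma')$. Cap off the boundary circles that are inessential in $\gamma'$ and discard spheres, which does not increase the norm. The remaining boundary circles are parallel to $c$, so $R$ has no disc components and its norm is $-\chi(R)$. In each of $A_\pm$ these circles sum to zero in homology. Joining them in pairs by nested annuli gives a closed oriented surface in $Y$ with Euler characteristic $\chi(R)$ and no spheres. Its class is $2[F]$, because $H_2(M')$ injects into $H_2(M',A_+\cup A_-)$. A connected surface represents zero or a primitive class, so at least two of its components are non-separating. Hence $-\chi(R) \ge 2(2g-2)$, which is the norm of $R(\gamma')$.

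Every $\mathrm{Spin}^c$ structure on $(M',\gamma')$ has
\[
\langle c_1,[F_+]\rangle = \chi(F_+\cap R_+(\gamma')) - \chi(F_+\cap R_-(\gamma')) = 2-2g,
\]
since its vector field points outward along $R_+$ and inward along $R_-$. By Lemmas~\ref{lem:taut} and~\ref{lem:glue}, $(E,\gamma_\lambda)$ has an isolated generator $\bx$ with $\langle c_1(\s(\bx)),h\rangle = 2-2g$. Thus $K(\lambda)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A sphere on which $\zeta$ is odd makes $\SFH(M,\gamma)$ free, by Lemma~\ref{lem:sphere}(b). Suppose instead that $\zeta$ is even on every sphere. We must show that $\SFH(M,\gamma)$ is not free. By Lemma~\ref{lem:sphere}(c) and induction on $b_2(M)$, we may assume that every embedded sphere in $M$ is null-homologous.

The prime decomposition \cite[Chapter 3]{Hem} of each component of $M$ then has no $S^1\times S^2$ summand and exactly one summand with boundary. Call the summands with boundary $(N_i,\gamma_i)$ and the closed ones $Y_j$. All of them are irreducible. Boundary connected sums of diagrams for the $(N_i,\gamma_i)$ and the $Y_j(1)$ give a diagram for $(M,\gamma)$. Its complex, twisted or not, is the tensor product of the complexes of the pieces, with $\zeta$ decomposed according to
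\[
H_1(M,\partial M) = \bigoplus_i H_1(N_i,\partial N_i)\oplus\bigoplus_j H_1(Y_j).
\]
Since $\SFH(M,\gamma)\neq0$, each factor has nonzero untwisted homology. In particular, the diagram for $(N_i,\gamma_i)$ has a generator, so it has equally many $\alpha$- and $\beta$-curves. Thus $(N_i,\gamma_i)$ is balanced, and it is taut by Theorem~\ref{thm:sutured}(c).

By Lemmas~\ref{lem:taut} and~\ref{lem:closed}, we can add an even class to $\zeta$ so that every factor has nonzero twisted homology. This leaves $X_\zeta$ unchanged and makes $\SFH(M,\gamma;\zeta)$ nonzero. By Lemma~\ref{lem:rank}, $\SFH(M,\gamma)$ is not free.
\end{proof}

\end{document}
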